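\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\fL}{\mathfrak L}
\newcommand{\G}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rb}{\overline R}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Ver}{\operatorname{Ver}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pf}{\noindent{\bf Proof. }}

\begin{document}
\title[LOGARITHMIC FUNCTIONS]
{LOGARITHMIC FUNCTIONS AND FROBENIUS EXACT TENSOR CATEGORIES}
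\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh expressed the class of a graded Lie superalgebra with a group action as a logarithmic function of the class of its homology. We determine exactly when such an identity holds, for graded Lie algebras in an arbitrary symmetric tensor category. It holds in the Green algebra if and only if the category is semisimple. In characteristic $p>0$ it holds in the Grothendieck algebra if and only if the category is Frobenius exact. We compute the function in every case where it exists. The computation rests on a recurrence of order two for the Adams operations.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a group and $V$ a finite-dimensional $KG$-module. The formulas of Witt and Brandt give the dimensions and characters of the components of the free Lie algebra $\fL(V)$. Bryant \cite{B1} explained them by a single \emph{logarithmic function} $\cD$ with $[\fL(V)]=\cD([V])$. Kang and Kwon \cite{KK} obtained trace formulas for general graded Lie superalgebras from their homology. Oh \cite{O} combined these ideas in the identity
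\begin{equation}\label{oh}
[\fL]=\cD([H(\fL)]),\qquad
\cD=\Big(\sum_{k\ge1}\frac{\mu(k)}k\,\Theta_k\Psi^k\Big)\circ\Log .
\end{equation}
Here the $\Psi^k$ are Adams operations and $\Theta_k$ multiplies degrees by $k$. He stated \eqref{oh} in the Green algebra when that is a special $\lambda$-ring \cite[Theorem 4.7]{O}, and in the Grothendieck algebra when $G$ is finite \cite[Theorem 4.15]{O}. The problem he set out was to find the condition under which such a function exists, and to write the function down.

A Lie superalgebra with a $G$-action is a Lie algebra in the category of super $KG$-modules. We solve the problem for graded Lie algebras in an arbitrary symmetric tensor category $\cC$, with no assumption of a fibre functor or of moderate growth.

In the Green algebra, the identity $[\fL]=\cD([H(\fL)])$ can hold for all $\fL$ only when $\cC$ is semisimple (Theorem \ref{green}). In particular, the hypothesis of \cite[Theorem 4.7]{O} has to be strengthened.

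In the Grothendieck algebra, in characteristic $p>0$, it holds precisely when $\cC$ is Frobenius exact. The function is then
\begin{equation}\label{new}
\cD=\Big(1-\frac1p\,\Theta_p\Psi^p-\frac1{p^2}\,\Theta_{p^2}\Xi\Big)
\circ\Big(\sum_{p\nmid r}\frac{\mu(r)}r\,\Theta_r\Psi^r\Big)\circ\Log ,
\end{equation}
where $\Xi=\Psi^{p^2}-\Psi^p\Psi^p$ (Theorem \ref{main}). For groups this reduces to \eqref{oh}. In general the order of the factors matters, and \eqref{oh} is already false in the Verlinde category $\Ver_5$. In degrees not divisible by $p$ no hypothesis on $\cC$ is needed (Theorem \ref{primeto}).

The existence of $\cD$ for Frobenius exact $\cC$ follows quickly from Etingof's Poincar\'e--Birkhoff--Witt theorem \cite{E}. The main difficulty is its form, because characters are not available and the rule $\Psi^m\Psi^n=\Psi^{mn}$ fails. We replace that rule by
$$\Psi^{pn}=\Psi^n\Psi^p+\Psi^{n/p}\,\Xi$$
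(Theorem \ref{rec}), which is the reason why no power of $p$ beyond $p^2$ occurs in \eqref{new}. We also give a formula for $\Xi$. It vanishes if $p=2$ or if $\cC$ has moderate growth. We give an exact criterion for $\Xi\ne0$, but we do not construct a category which meets it. Nor do we compute Bryant's function on modular Green algebras, which concerns free Lie algebras only.

Several ideas come from earlier work. The order of the factors in \eqref{new} is that of the factorisation theorem of Bryant and Schocker \cite{BS}. That symmetric powers in $\Ver_p$ do not obey the $\lambda$-ring identities is visible in the $p$-adic dimensions of \cite{EHO}. Etingof \cite{E} introduced the de Rham complex of an object and computed its cohomology in $\Ver_p$. Reading Adams operations from a secondary Euler characteristic goes back to Grayson \cite{Gr}, and the joint use of the de Rham and Koszul differentials to \cite{FLS}. The theory of Frobenius functors is taken from \cite{Co,CEO}.

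Section \ref{S2} collects notation and quoted results. Section \ref{S3} proves the recurrence. The theorems on logarithmic functions are in Section \ref{S4}, and Section \ref{S5} treats group actions and free Lie algebras.

\section{PRELIMINARIES}\label{S2}

\subsection{Tensor categories}
Let $K$ be an algebraically closed field of characteristic $p\ge0$. A \emph{tensor category} $\cC$ is a $K$-linear abelian rigid symmetric monoidal category with $\operatorname{End}(\one)=K$, whose objects have finite length. Its tensor product is exact, and a product of nonzero objects is nonzero. The \emph{Green algebra} $R(\cC)$ is the $\mathbb C$-algebra spanned by the classes $[X]$ modulo split exact sequences. The \emph{Grothendieck algebra} $\Rb(\cC)$ is its quotient by all exact sequences.

We write $\Sigma_n$ for the symmetric group, and $S^nX=(X^{\otimes n})_{\Sigma_n}$ for the coinvariants. If finite groups $H'\le H$ act on $Z$, then the transfer $Z_H\to Z_{H'}$ followed by the projection $Z_{H'}\to Z_H$ is multiplication by the index.

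\begin{prop}[{\cite[Proposition 3.4]{CEO}; see also \cite{Co}}]\label{fe}
For $p>0$ the following are equivalent.

{\rm (a)} The Frobenius functor of $\cC$ is exact.

{\rm (b)} For every nonzero $u:\one\to X$, the morphism $u^p:\one\to S^pX$ is nonzero.

{\rm (c)} There is a faithful exact symmetric monoidal functor $T$, from $\cC$ to an abelian symmetric monoidal category, which splits every short exact sequence.
\end{prop}

Such a category is called \emph{Frobenius exact}. Whether a morphism is mono or epi can be tested after applying $T$. Hence, in a Frobenius exact category, $S^n$ preserves monomorphisms and the canonical epimorphism $S(\gr X)\to\gr S(X)$ is an isomorphism for every filtered $X$. Conversely, if (b) fails, then $[S^pX]\ne[S^p(\one\oplus X/\one)]$ in $\Rb(\cC)$. Thus
\begin{equation}\label{crit}
\cC\text{ is Frobenius exact}\iff [S^pX]\in\Rb(\cC)\text{ depends only on }[X]\in\Rb(\cC).
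\end{equation}

Bounded $\mathbb Z$-graded objects, with the Koszul sign rule, form a tensor category which is Frobenius exact if $\cC$ is. We call this grading the \emph{position}, and write $Y[i]$ for $Y$ shifted by $i$.

\subsection{Adams operations}
Define linear operators $\Psi^n$ on $R(\cC)$ by
$$\log\sum_{n\ge0}[S^nX]t^n=\sum_{n\ge1}\Psi^n(X)\frac{t^n}n .$$
If $\cC$ is Frobenius exact, they all descend to $\Rb(\cC)$. For groups the next lemma is due to Benson \cite{Be} and Bryant \cite{B2}.

\begin{lem}\label{coprime}
If $p\nmid r$, then $\Psi^r$ descends to $\Rb(\cC)$ for every $\cC$, and $\Psi^r\Psi^s=\Psi^{rs}$ for all $s$.
\end{lem}

\pf
For a symmetric function $f$, let $f(X)\in R(\cC)$ be its image under $h_n\mapsto[S^nX]$. Let $M$ be a summand of a sum of Young permutation modules of $\Sigma_N$. Its class is an integral combination of classes of Young permutation modules \cite{J}. So $Z=M\otimes_{\Sigma_N}X^{\otimes N}$ has class $f(X)$, where $f$ is the character of the polynomial functor defined by $M$.

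Since $p\nmid r$, the object $(Z^{\otimes r})_{C_r}$ is again of this form. Its symmetric function is $\frac1r\sum_{d|r}\varphi(d)(p_d\circ f)^{r/d}$, where $p_d$ is the power sum. The case $N=1$ gives, for every $X$,
$$[(X^{\otimes r})_{C_r}]=\frac1r\sum_{d|r}\varphi(d)\Psi^d(X)^{r/d}.$$
As $C_r$-coinvariants are exact, induction on $r$ shows that $\Psi^r$ descends. Applying the same formula to $Z$, induction on $r$ gives $\Psi^r(f(X))=(p_r\circ f)(X)$. Both sides are linear in $f$, so we may take $f=p_s$.
\qed

\subsection{Modules for $\Sigma_p$ and the Frobenius functor}
Let $p$ be odd. The principal block of $K\Sigma_p$ has a line as its Brauer tree, and we recall the consequences (see \cite{Al,G}). Its simple modules $D_l=\Lambda^lD_1$, $0\le l\le p-2$, are self-dual, with $D_0=K$ and $\sgn\otimes D_l=D_{p-2-l}$. The minimal projective resolution of $K$ repeats the pattern $P_0,\dots,P_{p-2},P_{p-2},\dots,P_0$, where $P_l$ covers $D_l$. With $\Omega$ the Heller operator, $\Omega^{p-1}K=\sgn$. The nonprojective indecomposable modules are the $\Omega^jD_l$.

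For integers $a<b<a+2p-2$ with $b-a$ odd, put
$$M(a,b)=\Omega^jD_l,\qquad l=\frac{b-a-1}2,\quad j=-\frac{a+b+1}2 .$$
By the resolution above, the Tate homology $\widehat H_n(\Sigma_p,M(a,b))$ is one-dimensional if $n\equiv a$ or $b\pmod{2p-2}$, and zero otherwise. We call these two residues the \emph{marks} of the module, and represent them in the interval $[2-p,\,p-1]$. We have
$$M(a,b)=M(b,a+2p-2),\qquad \sgn\otimes M(a,b)=M(a+p-1,b+p-1).$$

Let $\cS$ be the semisimplification of the category of $K\Sigma_p$-modules. Its simple objects are the modules $M(a,b)$. By \cite[\S3.2]{CEO}, $\cS$ is the product of $\Ver_p^+$ and a category of invertible objects forming a cyclic group of order $2p-2$. The invertible objects are therefore the $\Omega^{-c-1}K=M(c,c+1)$. The self-dual object $D_1$ lies in $\Ver_p^+$ up to tensoring with $\sgn$, and $D_l$ is a summand of $D_1^{\otimes l}$. Hence the $D_l$ with $l$ even are the simple objects of $\Ver_p^+$.

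Realize $\cC$ as a category of comodules. Any $K$-linear functor $\Phi$ from $K\Sigma_p$-modules to finite-dimensional spaces can then be applied to $X^{\otimes p}$, and gives an object of $\cC$. Let $X_M$ be the object given by the multiplicity space of the indecomposable module $M$. The (enhanced) Frobenius functor \cite[\S3]{CEO} is
$$\Fr:\cC\to\cC\boxtimes\cS,\qquad \Fr X=\bigoplus_{M\text{ nonprojective}}X_M\boxtimes M .$$
A nonprojective $M$ is a \emph{type} of $X$ if $X_M\neq0$, and $X$ is \emph{pure} if it has exactly one type. For Frobenius exact $\cC$ we use the following facts.

(T1) If $\Phi$ vanishes on projectives, then $\Phi(X^{\otimes p})$ has a filtration in which each $X_M$ occurs $\dim\Phi(M)$ times. Indeed, $K\Sigma_p$ has finite representation type, so $\Phi$ has a composition series whose factors are multiplicity spaces.

(T2) $\Fr$ is symmetric monoidal, exact and faithful. So the types of a filtered object are those of its factors. The types of $Y[i]$ are those of $Y$ tensored with $\sgn^i$.

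(T3) $\Fr(X_M)=(\Fr X)_M$. Indeed, $X_M$ is built from kernels and images of matrices over $\mathbb F_p\Sigma_p$, and an exact symmetric monoidal functor preserves these. In particular $X$ and $\Fr X$ have the same types.

(T4) For the object $\Omega^jD_l$ of $\cS$, with $l$ even,
$$\Fr(\Omega^jD_l)=\Omega^{pj}K\boxtimes(\sgn^j\otimes D_l).$$
This follows from \cite[Example 3.3]{CEO} and the fact that $\Omega^jK$ is invertible of dimension $(-1)^j$.

\section{ADAMS OPERATIONS OF FROBENIUS EXACT CATEGORIES}\label{S3}

In this section $p>0$ and $\cC$ is Frobenius exact.

\subsection{Types of the Frobenius components}
Let $p$ be odd. For a group $H$ acting on $Z$, let $I_H(Z)$ be the image of $Z^H\to Z_H$. Put $F(X)=I_{C_p}(X^{\otimes p})$, on which $\mathbb F_p^\times$ acts. By the Green correspondence, the eigenobjects of $\mathbb F_p^\times$ in $F(X)$ are the $X_{\Omega^jK}$ with $j$ even, and the invariant one is $X_K$. In particular $F$ is exact.

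\begin{lem}\label{sl2}
The inner and outer actions of $\mathbb F_p^\times$ on $F(F(X))$ coincide.
\end{lem}

\pf
Let $V=\mathbb F_p^2$, and regard $Z=X^{\otimes V}$ as the product of $p$ rows $X^{\otimes p}$. Let $W=C_p\wr C_p$ be generated by the shifts of the individual rows and the group $C'$ which permutes the rows cyclically. It contains the translation group $V=C\times C'$ and the transvection $(x,y)\mapsto(x+y,y)$.

Let $A$ and $B$ be the invariants and coinvariants of $C_p$ in $X^{\otimes p}$. Then $I_W(Z)$ is the image of $F(A)\to F(B)$, which is $F(F(X))$ by exactness. On the other hand, $Z^V\to Z_V$ factors through
$$I_C(I_{C'}(Z))=I_C(F(X^{\otimes p}))=F(F(X)),$$
again by exactness. So the length of $I_V(Z)$ is at most that of $I_W(Z)$. Since $Z^W\to Z_W$ factors through $I_V(Z)$, the map $Z^W\to I_V(Z)$ is onto and $I_V(Z)\cong I_W(Z)$. This isomorphism commutes with diagonal matrices.

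Now $GL_2(\mathbb F_p)$ acts on $I_V(Z)$, and the transvection acts trivially. So does its normal closure $SL_2(\mathbb F_p)$. Hence $\operatorname{diag}(\lambda,\lambda^{-1})$ acts trivially, which is the assertion.
\qed

\begin{thm}\label{pure}
If $M(a,b)$ is a type of $X$, then $X_{M(a,b)}[b]$ is pure of type $M(c,c+1)$, where $c=(a+b-1)/2$.
\end{thm}

\pf
By (T3), $\Fr(X_M)=\bigoplus_{M'}(X_{M'}\boxtimes M')_M$. By (T4), the right side involves only invertible objects of $\cS$. So every type of $X_M$ is invertible.

Let $\Omega^jK$ be a type of $X_K$. If $j$ is even, it is trivial by Lemma \ref{sl2}. In any case $\Omega^{2j}K$ is a type of $(X\otimes X)_K$, so it is trivial. Thus $p-1$ divides $j$, and $j$ is even after all. Hence $K$ is the only possible type of $X_K$.

Suppose $M$ is a type of both $X$ and $X'$. Then $X_M\otimes(X'_M)^*$ is a summand of $(X\otimes X'^*)_K$, so its only type is $K$. Therefore $X_M$ is pure, of an invertible type $\vartheta(M)$ which does not depend on $X$.

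All this applies to the Frobenius exact category $\cC\boxtimes\cS$. There the nonzero summands $X_{M'}\boxtimes M'$ of $\Fr X$ are pure, and by (T3) one of them has type $M$. To compute $\vartheta(M)$ we may thus assume that $X$ is pure of type $M=\Omega^jD_l$, with $l$ even. Then $\Fr X=X_M\boxtimes M$ has type $M$ by (T3), and type $\vartheta(M)\otimes\sgn^j\otimes D_l$ by (T4). So $\vartheta(M)=\Omega^jK\otimes\sgn^j$.

Since $b=l-j$ and $c=-j-1$, this proves the theorem for even $l$. The case of odd $l$ follows from $M(a,b)=M(b,a+2p-2)$.
\qed

\subsection{Symmetric algebras of complexes}
Here $p=2$ is allowed. Differentials have odd degree. A \emph{cone} on a graded object $Z$ is a complex $W=Z\oplus Z[e]$, with $e$ odd, whose differential maps the first summand identically onto the second. It extends to a derivation of $S(W)$. Let $P(Z)$ be the kernel of the transfer $S^pZ\to Z^{\otimes p}$.

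\begin{lem}\label{gen}
{\rm (a)} If $W$ is a cone, the algebra $H(S(W))$ is generated by $H(S^pW)$.

{\rm (b)} Let $(Z,\partial)$ be a complex, and suppose that $S^pW$ is acyclic for the cone $W$ on $Z/\ker\partial$. Then $S(H(Z))\to H(S(Z))$ is an isomorphism.
\end{lem}

\pf
(a) We show that $H(S^nW)$ consists of products of classes of lower degree when $n>1$ and $n\ne p$. If $n$ is not a power of $p$, choose $0<a<n$ with $p\nmid\binom na$. Then $S^aW\otimes S^{n-a}W\to S^nW$ is a split epimorphism of complexes, and the K\"unneth formula applies.

Let $n=pm$, with $m>1$ a power of $p$. The index of $\Sigma_m\wr\Sigma_p$ in $\Sigma_n$ is prime to $p$, so $S^p(S^mW)\to S^nW$ is a split epimorphism of complexes. Apply the functor $T$ of Proposition \ref{fe}. Then $S^mW=H\oplus Q$, where $H$ has zero differential and $Q$ is a cone. In
$$S^p(H\oplus Q)=\bigoplus_i S^iH\otimes S^{p-i}Q$$
the terms with $0<i<p$ are contractible, and $S^pH$ contributes products.

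The inclusion $Q\to S^mW$ lifts to a chain map $Q\to W^{\otimes m}$, because $Q$ is a cone and $W^{\otimes m}\to S^mW$ has a graded section. So $S^pQ\to S^nW$ factors through $S^p(W^{\otimes m})$. The group $\Sigma_p$ permuting the $p$ rows $W^{\otimes m}$ lies in the column group $\Sigma_p^m$. Hence the map factors further through $(S^pW)^{\otimes m}$, and $S^pQ$ also contributes products.

(b) After applying $T$ we have $S(Z)\cong S(H(Z))\otimes S(W)$. Now use (a).
\qed

\begin{lem}\label{prim}
{\rm (a)} The multiplication $S(P(Z))\to S(Z)$ is a monomorphism.

{\rm (b)} If $P(Z)=0$, then every transfer $S^nZ\to Z^{\otimes n}$ is a monomorphism.
\end{lem}

\pf
(a) The transfer $S^{pm}Z\to S^m(S^pZ)$ is induced by $\sum_\pi f_\pi$. Here $\pi$ runs over the partitions of $\{1,\dots,pm\}$ into blocks of size $p$, and $f_\pi:Z^{\otimes pm}\to S^m(S^pZ)$ multiplies according to $\pi$. Restrict this sum to $N^{\otimes m}$, where $N\subset Z^{\otimes p}$ is the kernel of the norm of $\Sigma_p$.

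If $\pi$ is not the standard partition, let $I$ be the first standard block which is not a block of $\pi$. No $p$-cycle on $I$ preserves $\pi$. So the sum over the $\operatorname{Sym}(I)$-orbit of $\pi$ is a multiple of $f_\pi$ composed with the norm of $\operatorname{Sym}(I)$, and it vanishes. Therefore
$$S^m(P(Z))\to S^{pm}Z\to S^m(S^pZ)$$
is the map induced by the inclusion $P(Z)\subset S^pZ$, which is a monomorphism.

(b) Use induction on $n$. If $n$ is not a power of $p$, some transfer $S^nZ\to S^aZ\otimes S^{n-a}Z$ with $0<a<n$ is a monomorphism. If $n=pm$, with $m>1$ a power of $p$, then the transfers
$$S^nZ\to S^p(S^mZ)\to S^p(Z^{\otimes m})$$
are monomorphisms. Their composite factors through the transfer to $(S^pZ)^{\otimes m}$, which is therefore a monomorphism too.
\qed

\begin{lem}\label{cartier}
Let $W$ be a cone on $Z$. Write $H(S^pW)=P(Z)\oplus H'$, where $P(Z)$ is the part lying in $S^pZ$ and $H'$ is the part of positive degree in $Z[e]$. If $P(H')=0$, then $S(H(S^pW))\to H(S(W))$ is an isomorphism.
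\end{lem}

\pf
The map is onto by Lemma \ref{gen}. It is a map of Hopf algebras, since there is no homology in degrees $1,\dots,p-1$. If it has a kernel, the part of least degree is primitive, of degree at least $2$.

In $S(P(Z))\otimes S(H')$ the mixed terms contain no primitives. By Lemma \ref{prim}(b), neither does $S^n(H')$ for $n\ge2$. So that part of the kernel lies in $S(P(Z))$. But $S(P(Z))$ embeds in $S(Z)$ by Lemma \ref{prim}(a), and $S(Z)$ contains no nonzero boundaries.
\qed

\subsection{The de Rham complex and the recurrence}
Let $p$ be odd. The algebra $\DR(X)=S(X\oplus X[1])$ has two derivations: $d$ maps $X$ to $X[1]$, and $\kappa$ maps $X[1]$ to $X$. Each makes it the symmetric algebra of a cone. On the part $\DR^n$ of polynomial degree $n$ we have $d\kappa+\kappa d=n$.

Consider a bounded graded object $N$ with anticommuting differentials $d$ and $\kappa$ of degrees $1$ and $-1$. Filtering by position in the two directions gives two spectral sequences converging to $H(N,d+\kappa)$. The first has $E_1=H(N,d)$ and differentials $d_r$ of degree $1-2r$. The second has $E'_1=H(N,\kappa)$ and differentials $d'_r$ of degree $2r-1$. Put
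$$\chi(N)=\sum_i(-1)^i[N_i],\qquad \chi'(N)=\sum_i(-1)^ii\,[N_i].$$

\begin{lem}\label{secondary}
We have
\begin{align*}
2\chi'(N)={}&\chi'(E_1)+\chi'(E'_1)\\
&+\sum_{r\ge1}\frac{\chi'(E_r)-\chi'(E_{r+1})+\chi'(E'_r)-\chi'(E'_{r+1})}{2r-1}.
\end{align*}
\end{lem}

\pf
For a differential $\partial$ of odd degree $e$ on a bounded graded object $Z$,
$$\chi'(Z)=\chi'(H(Z))+e\,\chi(\im\partial).$$
Applied to $d$ and $\kappa$, this gives
$$2\chi'(N)=\chi'(E_1)+\chi'(E'_1)+\chi(\im d)-\chi(\im\kappa).$$
Computing $\chi(\im(d+\kappa))$ from the two filtrations gives
$$\chi(\im d)+\sum_r\chi(\im d_r)=\chi(\im\kappa)+\sum_r\chi(\im d'_r).$$
It remains to apply the first identity to each $d_r$ and $d'_r$.
\qed

For a $K\Sigma_p$-module $M$, put $\DR^p(M)=Y\otimes_{\Sigma_p}M$, where $Y=(K\oplus K[1])^{\otimes p}$. This functor, applied to $X^{\otimes p}$, gives $\DR^p(X)$.

\begin{lem}\label{marks}
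If $M$ is projective, then $\DR^p(M)$ is acyclic for $d$ and for $\kappa$. If $M$ is nonprojective and indecomposable, each mark $n\le0$ gives one class in $H(\DR^p(M),d)$, in position $-n$. Each mark $n\ge1$ gives one class in $H(\DR^p(M),\kappa)$, in position $n+1$. There is no other homology.
\end{lem}

\pf
We have $Y_0=K$ and $Y_p=\sgn$, the other $Y_i$ are projective, and $Y$ is exact for both differentials. So $(Y,\kappa)$ begins a projective resolution of $K$, and $(Y,d)$ begins an injective one. Hence the $\kappa$-homology in position $n+1$ is $\widehat H_n(\Sigma_p,M)$ for $1\le n\le p-1$. The $d$-homology in position $-n$ is $\widehat H_n(\Sigma_p,M)$ for $2-p\le n\le0$. The two remaining positions of each complex are exact, because the tensor product is right exact.
\qed

In particular, $P(Z)=0$ if no type of $Z$ has the mark $0$. Also, a cone on $Z$ has acyclic $p$-th symmetric power if all types of $Z$ have both marks in $[1,p-1]$.

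We apply the spectral sequences to the algebra $\bigoplus_n\DR^{pn}(X)$. Their pages are commutative algebras and their differentials are derivations.

\begin{prop}\label{pages}
Every page $E$ of either spectral sequence is the symmetric algebra on its part $E^p$ of polynomial degree $p$.
\end{prop}

\pf
For the first pages we check the hypothesis $P(H')=0$ of Lemma \ref{cartier}. By (T1) and Lemma \ref{marks}, $H'$ is filtered by the following objects.

For $d$, they are the $X_M[-n]$, where $M$ has a mark $n\in[2-p,-1]$. Write $M=M(a,n)$. By Theorem \ref{pure} such an object has type $M(c,c+1)$ with $3-2p\le c\le-2$.

For $\kappa$, they are the $X_M[n+1]$, where $M$ has a mark $n\in[1,p-2]$. Write $M=M(n,b)$, so that $b\equiv n+1\pmod 2$. The type is $M(c,c+1)$ with $1\le c\le2p-4$.

In neither case is $0$ a mark of the type. So $P(H')=0$.

For the later pages we use induction and Lemma \ref{gen}(b). If $d_r$ is nonzero for $\DR^p(M)$, then $M=M(a,b)$ with $2-p\le a<b\le0$, and $d_r$ starts in position $-a$. So $E^p_r/\ker d_r$ is filtered by objects $X_M[-a]$. These have type $M(c+p-1,c+p)$ with $a\le c<b$.

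Similarly, $(E'_r)^p/\ker d'_r$ is filtered by objects $X_M[a+1]$, where $M=M(a,b)$ and $1\le a<b\le p-1$. These have type $M(c,c+1)$ with $a\le c<b$.

In both cases both marks of the type lie in $[1,p-1]$, so Lemma \ref{gen}(b) applies.
\qed

Put $M_l=M(-l,l+1)=\Omega^{-1}D_l$ for $0\le l\le p-2$. We set $\Psi^{n/p}=0$ if $p\nmid n$.

\begin{thm}\label{rec}
Let $\cC$ be Frobenius exact, of any characteristic $p>0$, and let $\Xi=\Psi^{p^2}-\Psi^p\Psi^p$. Then on $\Rb(\cC)$
$$\Psi^{pn}=\Psi^n\Psi^p+\Psi^{n/p}\,\Xi\qquad(n\ge1).$$
If $p=2$, then $\Xi=0$. If $p$ is odd, then
\begin{equation}\label{xi}
\Xi(X)=p\sum_{l\text{ odd}}(p-l-1)\,\big[(X_{M_l})_{M_0}\big].
\end{equation}
\end{thm}

\pf
Let $p=2$, and let $W$ be a cone on $X$. Then $S^2W$ is the complex $S^2X\to X^{\otimes2}\to S^2X$ given by the transfer and the projection. Its only homology is $P(X)$. By Lemma \ref{cartier}, $H(S(W))=S(P(X))$. Taking Euler characteristics, we get
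$$\Big(\sum_n[S^nX]t^n\Big)\Big(\sum_n[S^nX](-t)^n\Big)=\sum_n[S^nP(X)]t^{2n}.$$
The logarithm of this identity says that $\Psi^{2n}(X)=\Psi^n(P(X))$ for all $n$, as required.

Let $p$ be odd. Define linear operators $\psi^n_i$ on $\Rb(\cC)$ by
$$\log\sum_m\chi\big(S^m(Y[i])\big)t^m=\sum_n\psi_i^n(Y)\frac{t^n}n .$$
They depend only on the parity of $i$, and $\psi^n_0=\Psi^n$. Put $\delta^n=\psi^n_0+\psi^n_1$. Let $t$ record the polynomial degree. For $\DR(X)$ we have
$$\log\chi=\sum_n\delta^n(X)\frac{t^n}n,\qquad \frac{\chi'}\chi=\sum_n\psi^n_1(X)t^n .$$
Every page $E$ has the same series $\chi$. By Proposition \ref{pages}, for a page we have
$$\log\chi=\sum_n\frac{t^{pn}}n\sum_i\psi^n_i(E^p_i),\qquad
\frac{\chi'}\chi=\sum_nt^{pn}\sum_ii\,\psi^n_i(E^p_i),$$
where now the subscript $i$ denotes the position. Comparing the first formulas, for the page $E=E_1$, gives
\begin{equation}\label{delta}
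\delta^n=0\quad(p\nmid n),\qquad
\delta^{pn}(X)=p\sum_i\psi^n_i\big(H_i(\DR^p(X),d)\big).
\end{equation}
Compare the second formulas in degrees divisible by $p$. We find that $2\psi^{pn}_1(X)$ is the right side of Lemma \ref{secondary}, with each $\chi'(E)$ replaced by $\sum_ii\,\psi_i^n(E^p_i)$.

Now $\Psi^{pn}=\delta^{pn}-\psi_1^{pn}$ and $\psi^n_1=\delta^n-\Psi^n$. So (T1) gives
\begin{equation}\label{lin}
\Psi^{pn}(X)=\sum_M\big(x_M\Psi^n(X_M)+y_M\,\delta^n(X_M)\big),
\end{equation}
with rational numbers $x_M,y_M$ that do not depend on $n$.

Suppose that $M$ is none of the $M_l$. By Theorem \ref{pure}, $X_M$ is zero or pure of a type $M(c,c+1)$ with $c\not\equiv0\pmod{p-1}$. The two marks of this type are both positive or both nonpositive. Hence $\DR^p(X_M)$ is acyclic for $d$ or for $\kappa$. By Lemma \ref{gen}(a), $\chi(\DR(X_M))=1$, and so $\delta^n(X_M)=0$ for all $n$.

The module $M_l$ has one class for $d$, in position $l$, and one for $\kappa$, in position $l+2$. Thus all $d_r$ and $d'_r$ vanish for it. It contributes $p\,\psi^n_l(X_{M_l})$ to $\delta^{pn}(X)$ and $(l+1)\psi^n_l(X_{M_l})$ to $\psi_1^{pn}(X)$. So $y_{M_l}=0$ for even $l$, and $y_{M_l}=p-l-1$ for odd $l$.

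For odd $l$, Theorem \ref{pure} says that $X_{M_l}$ is zero or pure of type $M_0$. By \eqref{delta},
$$\delta^n(X_{M_l})=p\,\Psi^{n/p}\big((X_{M_l})_{M_0}\big).$$
Hence \eqref{lin} reads $\Psi^{pn}(X)=\Psi^n(X')+\Psi^{n/p}(X'')$, where $X'=\sum x_M[X_M]$ and $X''$ is the right side of \eqref{xi}. Taking $n=1$ gives $X'=\Psi^p(X)$, and then $n=p$ gives $X''=\Xi(X)$.
\qed

\begin{rem}\label{mod}
{\rm For odd $p$, \eqref{xi} and Theorem \ref{pure} show that $\Xi\ne0$ exactly when some $M_l$ with $l$ odd is a type of an object. A Frobenius exact category of moderate growth has a tensor functor to $\Ver_p$ \cite[Theorem 1.1]{CEO}. Its types are then simple modules, by \cite[Example 3.3]{CEO}, and so $\Xi=0$.}
\end{rem}

\section{LOGARITHMIC FUNCTIONS ASSOCIATED WITH GRADED LIE ALGEBRAS}\label{S4}

\subsection{Definition}
As in \cite{O}, fix a nonempty subsemigroup $\G$ of a free abelian group $\widehat\G$ of finite rank. We assume that each element of $\G$ has only finitely many decompositions as a sum in $\G$. For a commutative $\mathbb C$-algebra $A$, let $A[[\G]]$ consist of the formal sums $\sum a_\al e^\al$. Put $\Theta_k(e^\al)=e^{k\al}$ and $\Log f=-\log(1-f)$. Operators on $A$ act on coefficients.

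\begin{df}
A function on $A[[\G]]$ is \emph{logarithmic} if it equals $\Phi\circ\Log$, where $\Phi$ is linear and each coefficient of $\Phi(f)$ depends on finitely many coefficients of $f$.
\end{df}

This is the description in \cite[Proposition 4.2]{O}, with continuity in place of the filtration by height.

\subsection{Graded Lie algebras and their denominator identity}
A \emph{graded Lie algebra} in $\cC$ is a sum $\fL=\bigoplus_{\al\in\G}\fL_\al$ of objects of $\cC$, with a graded antisymmetric bracket satisfying the Jacobi identity. We require that $\fL$ embed in its enveloping algebra $U=U(\fL)$. For superalgebras this amounts to the usual extra axioms in characteristics $2$ and $3$. We use the following theorem of Etingof.

\begin{prop}[{\cite[Proposition 4.7 and \S7]{E}}]\label{pbw}
Suppose that $S$ preserves monomorphisms in $\cC$. Then, for every Lie subalgebra $\fL$ of an associative algebra, $S(\fL)\to\gr U(\fL)$ is an isomorphism.
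\end{prop}

The homology $H_k(\fL)=\operatorname{Tor}^U_k(\one,\one)$ is computed by the bar complex with terms $(U^+)^{\otimes k}$, which is finite in each degree. Put
$$[\fL]=\sum_\al[\fL_\al]e^\al,\qquad [H(\fL)]=\sum_{k\ge1}(-1)^{k+1}[H_k(\fL)].$$
In the Grothendieck algebra, the Euler characteristic of the bar complex gives $1-[H(\fL)]=[U]^{-1}$. That is,
\begin{equation}\label{den}
\Log[H(\fL)]=\log[U].
\end{equation}
The free Lie algebra $\fL(V)$ is the Lie subalgebra generated by $V$ in the tensor algebra. Its enveloping algebra is that tensor algebra, so $[H(\fL(V))]=[V]$.

\subsection{Main results on logarithmic functions}

\begin{thm}\label{main}
Let $\cC$ be a tensor category of characteristic $p>0$. The following are equivalent.

{\rm (a)} $\cC$ is Frobenius exact.

{\rm (b)} Some function $\cD$ on $\Rb(\cC)[[\G]]$ satisfies $[\fL]=\cD([H(\fL)])$ for every graded Lie algebra $\fL$.

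{\rm (c)} Some function $\cD$ on $\Rb(\cC)[[\G]]$ satisfies $[\fL(V)]=\cD([V])$ for every $\G$-graded object $V$.

\noindent When they hold, \eqref{new} is the unique logarithmic function as in {\rm (b)}.
\end{thm}

\pf
Assume (a), and put $\eta=\sum_{n\ge1}\frac1n\Theta_n\Psi^n$. This operator is unitriangular, hence invertible. By Proposition \ref{pbw} and \eqref{den},
$$\Log[H(\fL)]=\log[S(\fL)]=\eta([\fL]).$$
So $\eta^{-1}\circ\Log$ satisfies (b). Theorem \ref{rec} says that
$$\eta\circ\Big(1-\frac1p\Theta_p\Psi^p-\frac1{p^2}\Theta_{p^2}\Xi\Big)=\sum_{p\nmid r}\frac1r\Theta_r\Psi^r .$$
By Lemma \ref{coprime}, the inverse of the right side is $\sum_{p\nmid r}\frac{\mu(r)}r\Theta_r\Psi^r$. This proves \eqref{new}.

Suppose that $\Phi\circ\Log$ also satisfies (b). Abelian Lie algebras show that $\Phi\eta$ fixes every $[X]e^\al$. By continuity, $\Phi=\eta^{-1}$.

Clearly (b) implies (c). Assume (c), and let $\fL=\fL(X)$ with $X$ in one degree $\al$. We claim that the epimorphism $S(\fL)\to\gr U$ is injective in degree $p\al$. For $m<p$ the transfer $S^m\fL\to\fL^{\otimes m}$ is injective, and it factors through $\gr_mU$ by the iterated coproduct. The only other summand in degree $p\al$ is $S^pX$, which is detected by the quotient map $U\to S(X)$. This proves the claim, and so
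$$[X]^p=[S(\fL)_{p\al}].$$
Apart from $[S^pX]$, the right side is a polynomial in the classes $[S^m\fL_{j\al}]$ with $m<p$. These depend only on $[X]$, by (c) and Lemma \ref{coprime}. Hence so does $[S^pX]$, and \eqref{crit} gives (a).
\qed

Write $\Log[H(\fL)]=\sum_\al W(\al)e^\al$, and put $W(\beta)=0$ for $\beta\notin\G$.

\begin{cor}\label{closed}
If $\cC$ is Frobenius exact, then for every $\al\in\G$
$$[\fL_\al]=\sum_{p\nmid r}\frac{\mu(r)}r\left(\Psi^rW\Big(\frac\al r\Big)-\frac1p\Psi^p\Psi^rW\Big(\frac\al{pr}\Big)-\frac1{p^2}\Xi\Psi^rW\Big(\frac\al{p^2r}\Big)\right).$$
\end{cor}

Outside the Frobenius exact case, the failure is confined to degrees divisible by $p$.

\begin{thm}\label{primeto}
Let $\cC$ be any tensor category of characteristic $p\ge0$, and $\fL$ a graded Lie algebra in $\cC$. If $\al\notin p\widehat\G$, then in $\Rb(\cC)$
$$[\fL_\al]=\sum_{r\,|\,\al}\frac{\mu(r)}r\,\Psi^rW\Big(\frac\al r\Big).$$
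In particular, \eqref{oh} holds in $\Rb(\cC)[[\G]]$ whenever $p=0$.
\end{thm}

\pf
The graded dual $A$ of $\gr U$ is a Hopf subalgebra of the graded dual $B$ of $S(\fL)$. We use superscripts for the polynomial degree. Since $\fL$ embeds in $U$, we have $A^1=B^1$. Put $\bar B=B/A^+B$.

We first show that $[B]=[A][\bar B]$, following \cite{MM}. Filter $B$ by $F_n=A\cdot B^{\le n}$. Multiplication gives an epimorphism $A\otimes\bar B^n\to F_n/F_{n-1}$. The component $B\to B\otimes\bar B^n$ of the coproduct is $A$-linear and kills $F_{n-1}$. Its composite with this epimorphism is the inclusion $A\otimes\bar B^n\subset B\otimes\bar B^n$. So the epimorphism is an isomorphism.

Next let $\beta\notin p\widehat\G$, and choose a homomorphism $\lambda:\widehat\G\to K$ with $\lambda(\beta)\ne0$. The derivation of $S(\fL)$ which is $\lambda(\gamma)$ in degree $\gamma$ factors through the component $S(\fL)\to\fL\otimes S(\fL)$ of the coproduct. That component is therefore injective in degree $\beta$. Dually, $B^1B$ contains the whole of $B$ in degree $\beta$, and $\bar B$ vanishes there.

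Thus $[S(\fL)]/[U]$ is supported on $p\widehat\G$. By \eqref{den},
$$W(\beta)=\sum_{r\,|\,\beta}\frac1r\Psi^r(\fL_{\beta/r})\qquad(\beta\notin p\widehat\G).$$
Only integers $r$ prime to $p$ occur here. Lemma \ref{coprime} and M\"obius inversion finish the proof.
\qed

\begin{thm}\label{green}
Let $\cC$ be any tensor category. There is a function $\cD$ on $R(\cC)[[\G]]$ with $[\fL]=\cD([H(\fL)])$ for every graded Lie algebra $\fL$ if and only if $\cC$ is semisimple.
\end{thm}

\pf
If $\cC$ is semisimple, then $R(\cC)=\Rb(\cC)$ and Theorem \ref{main} or Theorem \ref{primeto} applies.

Otherwise let $0\to A\to B\to C\to0$ be nonsplit. Then $[B]\ne[A]+[C]$ in $R(\cC)$. Indeed, if $B\cong A\oplus C$, a count of dimensions shows that $\operatorname{Hom}(C,B)\to\operatorname{Hom}(C,C)$ is onto.

Let $\fL_\al=\one\oplus B$ and $\fL_{2\al}=C$, with the only nonzero bracket given by $\one\otimes B\to C$. Its enveloping algebra is the smash product of $S(B\oplus C)$ and $S(\one)$. Let $\fL'$ be the abelian Lie algebra on the same object, and let $N=\ker(B^{\otimes2}\to S^2B)$. In degree $2\al$ the bar complex is $\fL_\al^{\otimes2}\to U_{2\al}$, and it gives
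$$H_1(\fL)=0,\quad H_2(\fL)=A\oplus N,\qquad H_1(\fL')=C,\quad H_2(\fL')=B\oplus N .$$
So $[\fL]=[\fL']$, while $[H(\fL)]$ and $[H(\fL')]$ first differ in degree $2\al$.

By the K\"unneth formula, adding an abelian direct summand $Y$ in degree $n\al$ multiplies $1-[H]$ by $1-[Y]e^{n\al}+\cdots$. Every discrepancy is a difference of classes of objects. We can therefore add abelian summands to $\fL$ and $\fL'$ in degrees $2\al,3\al,\dots$ in turn, so that the homology classes agree in all degrees. The resulting Lie algebras have different classes in degree $2\al$. Hence $\cD$ cannot exist.
\qed

\section{APPLICATIONS}\label{S5}

\subsection{Lie superalgebras with a group action}
Let $G$ be any group and $K$ any field of characteristic different from $2$. For Lie algebras, characteristic $2$ is allowed. Take for $\cC$ the finite-dimensional super $KG$-modules. Extension of scalars is injective on $\Rb(\cC)$, so our formulas hold over $K$. If $\Pi$ is the class of the odd line, then Oh's symbol $E^{(\al,1)}$ is our $-\Pi e^\al$.

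For an even module $V$ we have $\Psi^n(-\Pi V)=(-\Pi)^n\Psi^n(V)$. Characters of $GL(V)$ give $\Psi^m\Psi^n=\Psi^{mn}$ in $\Rb(\cC)$. So \eqref{new} reduces to \eqref{oh}. The proof of Theorem \ref{green} works over any field, and we obtain the following.

\begin{cor}
Identity \eqref{oh} holds in the Grothendieck algebra for every $G$ and $K$. It holds in the Green algebra if and only if every finite-dimensional $KG$-module is semisimple.
\end{cor}

For instance, the Green algebra of $G=\mathbb Z$ over $\mathbb C$ is a special $\lambda$-ring, but it admits no such identity. The Euler--Poincar\'e step in the proof of \cite[Theorem 4.7]{O} is valid only when the complex splits.

\subsection{A Witt formula}
For a free Lie algebra with $\G=\{1,2,\dots\}$ and $X$ in degree $1$, we have $W(n)=[X]^n/n$. Corollary \ref{closed} becomes the following.

\begin{cor}
In every Frobenius exact tensor category,
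$$[\fL(X)_n]=\frac1n\sum_{p\nmid r}\mu(r)\Big(\Psi^r([X]^{n/r})-\Psi^p\Psi^r([X]^{n/pr})-\Xi\Psi^r([X]^{n/p^2r})\Big),$$
where terms with a nonintegral exponent are omitted. The third term vanishes if $p=2$ or if the category has moderate growth.
\end{cor}

\begin{exm}
{\rm Let $X$ be the simple object $L_3$ of $\Ver_5$, with class $\phi$. Then $\phi^2=1+\phi$ and $\sum[S^nX]t^n=1+\phi t+t^2$. Hence
$$\Psi^2\phi=1-\phi,\qquad \Psi^5\phi=\Psi^{10}\phi=-2,\qquad \Psi^5\Psi^2\phi=3 .$$
The corollary gives $[\fL(X)_{10}]=3+6\phi$. Formula \eqref{oh} would give $\frac52+6\phi$, which is not the class of an object.}
\end{exm}

\begin{thebibliography}{CEO}

\bibitem[Al]{Al} J. L. Alperin, \emph{Local representation theory}, Cambridge Univ. Press, 1986.

\bibitem[Be]{Be} D. J. Benson, Lambda and psi operations on Green rings, \emph{J. Algebra} 87 (1984), 360--367.

\bibitem[B1]{B1} R. M. Bryant, Free Lie algebras and formal power series, \emph{J. Algebra} 253 (2002), 167--188.

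\bibitem[B2]{B2} R. M. Bryant, Free Lie algebras and Adams operations, \emph{J. London Math. Soc.} (2) 68 (2003), 355--370.

\bibitem[BS]{BS} R. M. Bryant and M. Schocker, Factorisation of Lie resolvents, \emph{J. Pure Appl. Algebra} 208 (2007), 993--1002.

\bibitem[Co]{Co} K. Coulembier, Tannakian categories in positive characteristic, \emph{Duke Math. J.} 169 (2020), 3167--3219.

\bibitem[CEO]{CEO} K. Coulembier, P. Etingof and V. Ostrik, On Frobenius exact symmetric tensor categories, \emph{Ann. of Math.} 197 (2023), 1235--1279; numbering as in arXiv:2107.02372.

\bibitem[E]{E} P. Etingof, Koszul duality and the PBW theorem in symmetric tensor categories in positive characteristic, \emph{Adv. Math.} 327 (2018), 128--160.

\bibitem[EHO]{EHO} P. Etingof, N. Harman and V. Ostrik, $p$-adic dimensions in symmetric tensor categories in characteristic $p$, \emph{Quantum Topol.} 9 (2018), 119--140.

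\bibitem[FLS]{FLS} V. Franjou, J. Lannes and L. Schwartz, Autour de la cohomologie de Mac Lane des corps finis, \emph{Invent. Math.} 115 (1994), 513--538.

\bibitem[Gr]{Gr} D. R. Grayson, Adams operations on higher $K$-theory, \emph{$K$-Theory} 6 (1992), 97--111.

\bibitem[G]{G} J. A. Green, Walking around the Brauer tree, \emph{J. Austral. Math. Soc.} 17 (1974), 197--213.

\bibitem[J]{J} G. D. James, Trivial source modules for symmetric groups, \emph{Arch. Math.} 41 (1983), 294--300.

\bibitem[KK]{KK} S.-J. Kang and J.-H. Kwon, Graded Lie superalgebras, supertrace formula, and orbit Lie superalgebras, \emph{Proc. London Math. Soc.} 81 (2000), 675--724.

\bibitem[MM]{MM} J. W. Milnor and J. C. Moore, On the structure of Hopf algebras, \emph{Ann. of Math.} 81 (1965), 211--264.

\bibitem[O]{O} Y.-T. Oh, Necklace rings and logarithmic functions, \emph{Adv. Math.} 205 (2006), 434--486; numbering as in the arXiv version.

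\end{thebibliography}
\end{document}
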